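\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\val}[1]{\overline{#1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Periodicity of $b$-recognisable sets in linear time]
{A short proof that periodicity of $b$-recognisable sets is decidable in
linear time using LSDF convention}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

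\begin{abstract}
Fix an integer base $b\geq 2$, and consider an automaton with $n$ states
that reads integers least significant digit first (LSDF).
Marsault and Sakarovitch proved that, when the automaton is minimal, one can
decide in time $O(bn)$ whether the set it accepts is ultimately periodic.
We give a short, self-contained proof of this theorem.
Periodicity amounts to two conditions on the states reached by arbitrarily
long words: the digit $0$ permutes them, and ``reading $1$, then reading $0$
backwards'' obeys the rule for adding one with a carry.
These conditions can be read off the transition table.
The same argument, combined with a classical partitioning algorithm, gives the
bound $O(bn)$ for deterministic automata that are not minimal.
This answers a question of Marsault.
\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $b\geq 2$, the \emph{base}.
Words over the alphabet $A_b=\{0,1,\ldots,b-1\}$ denote nonnegative integers,
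and a set $S\subseteq\N$ is \emph{$b$-recognisable} when the words denoting
its elements form a regular language.
The set $S$ is \emph{ultimately periodic} (u.p.) when there are $m\geq 0$ and
$p\geq 1$ such that $x\in S\iff x+p\in S$ for all $x\geq m$.
By Cobham's theorem~\cite{Cob69}, the u.p.\ sets are exactly those that are
recognisable in all bases.
Within one base, they can be singled out effectively.

\begin{theorem*}[Honkala~\cite{Hon86}]
There is an algorithm that takes an automaton over $A_b$ and tells whether the
set of integers it accepts is ultimately periodic.
\end{theorem*}

The sharpest form of this result known to us is due to Marsault and
Sakarovitch~\cite{MS13}; its full proof is in~\cite{Mar19}.
Our purpose is to prove it by a much simpler argument.

\begin{theorem}[\cite{MS13,Mar19}]\label{t.main}
Let $\Ac$ be a minimal DFA over $A_b$ with $n$ states, which reads integers
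least significant digit first.
Whether $\Ac$ accepts an ultimately periodic set can be decided in time
$O(bn)$.
\end{theorem}

For an arbitrary DFA, minimising first gives the bound $O(bn\log n)$
of~\cite{Mar19}, whose conclusion asks whether minimality can be dropped from
Theorem~\ref{t.main}.
With little additional work, our proof shows that it can.

\begin{theorem}\label{t.general}
Theorem~\ref{t.main} holds for every DFA, minimal or not.
\end{theorem}

\subsection*{On the order of digits}

Reversing a language may increase the size of its DFA exponentially, so the
direction of reading matters for complexity.
When the most significant digit comes first, Boigelot, Mainz, Marsault and
Rigo~\cite{BMMR17} obtain the bound $O(bn\log n)$.
We use the least significant digit first (LSDF) convention throughout.

\subsection*{Related work in dimension one}

The proof in~\cite{MS13,Mar19} sorts the strongly connected components of
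$\Ac$ into two types and describes how they fit together.
It then has to recognise the quotients of so-called Pascal automata.
To do so, it determines their transition groups, extracts from the input a
period, a set of remainders and a parameter of the quotient, builds the
corresponding automaton, and tests for isomorphism.

We borrow one idea from that proof: the auxiliary letter $g$, which acts as
$10^{-1}$, together with the fact that a digit $a$ acts as $g^a0$.
The latter is our identity~\eqref{eq.nocarry}.
Our observation is that one further identity, the carry
rule~\eqref{eq.carry}, forces $g$ to act as the shift $x\mapsto x+1$, and that
finiteness of the state set then gives periodicity.
Neither the period nor the strongly connected components are ever computed, and
no model automaton is built.

The two identities are classical in themselves.
They form the recursion that defines the adding machine
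(see~\cite{Nek05}), and together they give the Baumslag--Solitar relation
$g^b0=0g$.
Viewing states as subsequences is the usual kernel description of automatic
sequences~\cite{AS03}.
Kreczman, Prigioniero, Rowland and Stipulanti~\cite{KPRS23} describe the kernel
of a purely periodic sequence and note that, for a period coprime with $b$, it
contains all the shifts of the sequence.
Proposition~\ref{p.forward} is a variant of this fact.

\subsection*{Related work in other settings}

Honkala's theorem also follows from general constructions on
automata~\cite{ARS09}, which do not give a linear bound.
In higher dimension, Presburger definability is decidable by a theorem of
Muchnik~\cite{Muc03}.
Leroux~\cite{Ler05} decides it in polynomial time for LSDF automata, and his
algorithm is quadratic in dimension one.
Chiera and Safer~\cite{CS26} decide eventual periodicity when the base is an
expanding integer matrix.
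None of these results is used below.

\subsection*{Outline}

Section~\ref{s.prelim} fixes notation and defines the core of an automaton.
Section~\ref{s.shift} shows that shifts of the core are described by the carry
rule.
Section~\ref{s.char} deduces a characterisation of the minimal automata that
accept u.p.\ sets, and Section~\ref{s.algo} gives the algorithms.
The proof of Theorem~\ref{t.main} ends in Section~\ref{s.algo-min} and relies
on no earlier result about the problem.

\section{Preliminaries}\label{s.prelim}

\subsection{On automata and integers}

The \emph{value} of a word $u=a_0a_1\cdots a_{k-1}$ over $A_b$ is
$\val{u}=\sum_{j<k}a_jb^j$, and its length is $|u|=k$.
Two words have the same value exactly when they differ by trailing zeros.

From now on, $\Ac$ is a DFA over $A_b$ with a set $Q$ of $n$ states, an initial
state $i$ and a set $F$ of final states.
We write $q\cdot u$ for the state reached from $q$ by reading $u$.
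We assume that $\Ac$ is complete and that all its states are reachable.
This holds for a minimal DFA, and is otherwise arranged in time $O(bn)$.
As in~\cite{Mar19}, we require that $\Ac$ \emph{accepts by value}, that is,
$q\in F\iff q\cdot 0\in F$ for all $q$; this is checked in time $O(n)$.
Running times refer to the usual random-access machine, and the constants do not
depend on $b$.

Each state $q$ thus defines a sequence $\chi_q\colon\N\to\{0,1\}$, by
$\chi_q(\val{v})=1\iff q\cdot v\in F$.
The set \emph{accepted} by $\Ac$ is the one with characteristic sequence
$\chi_i$.
Since $\val{uv}=\val{u}+b^{|u|}\,\val{v}$, we have
\begin{equation}\label{eq.read}
  \chi_{q\cdot u}(x)=\chi_q\bigl(\val{u}+b^{|u|}x\bigr)
  \qquad (q\in Q,\ u\in A_b^*,\ x\in\N).
\end{equation}
We write $q\approx r$ when $\chi_q=\chi_r$, which means that the same words are
accepted from $q$ and from $r$.
In a minimal DFA, $\approx$ is equality.

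\subsection{On the core of an automaton}

\begin{definition}
The \emph{core} $K$ of $\Ac$ is the set of states that are reached from $i$ by
arbitrarily long words.
\end{definition}

Clearly, $q\in K$ implies $q\cdot u\in K$ for every word $u$.
Moreover, $i\cdot u\in K$ whenever $|u|\geq n$, because the run of $u$ then
contains a circuit, which can be repeated.

\begin{lemma}\label{l.core}
The core can be computed in time $O(bn)$.
\end{lemma}

\begin{proof}
As in topological sorting, repeatedly delete a state that has no incoming
transition from a remaining state.
With one in-degree counter per state, this takes time $O(bn)$.
Every state of $K$ has a predecessor in $K$, so no state of $K$ is deleted.
Conversely, every surviving state has a surviving predecessor, so it ends
arbitrarily long paths.
As all states are reachable, it belongs to $K$.
\end{proof}

\section{Shifts and the carry rule}\label{s.shift}

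\begin{definition}
A function $g\colon K\to K$ is a \emph{shift} if
$\chi_{g(q)}(x)=\chi_q(x+1)$ for all $q\in K$ and $x\in\N$.
\end{definition}

To add one to an integer, we increase its first digit, unless that digit is
$b-1$; in this case we replace it by $0$ and add one to the rest.
This rule turns the definition of a shift into a local condition.

\begin{lemma}\label{l.carry}
A function $g\colon K\to K$ is a shift if and only if, for every $q\in K$,
\begin{align}
  g(q)\cdot a &\approx q\cdot(a+1) \qquad\text{for } 0\leq a<b-1,
     \label{eq.nocarry}\\
  g(q)\cdot(b-1) &\approx g(q\cdot 0). \label{eq.carry}
\end{align}
\end{lemma}

\begin{proof}
Let $q\in K$ and $x=by+a$, with $y\in\N$ and $a\in A_b$.
Equation~\eqref{eq.read} gives
\begin{equation}\label{eq.both}
  \chi_{g(q)}(x)=\chi_{g(q)\cdot a}(y)
  \qquad\text{and}\qquad
  \chi_q(x+1)=
  \begin{cases}
    \chi_{q\cdot(a+1)}(y) & \text{if } a<b-1,\\
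    \chi_{q\cdot 0}(y+1)  & \text{if } a=b-1.
  \end{cases}
\end{equation}

If $g$ is a shift, the two left-hand sides are equal, and
$\chi_{q\cdot 0}(y+1)=\chi_{g(q\cdot 0)}(y)$.
Since $y$ is arbitrary, \eqref{eq.nocarry} and~\eqref{eq.carry} follow.

Conversely, assume \eqref{eq.nocarry} and~\eqref{eq.carry}.
We prove $\chi_{g(q)}(x)=\chi_q(x+1)$ by induction on $x$, for all $q\in K$ at
once.
If $a<b-1$, a case that includes $x=0$, the right-hand sides
in~\eqref{eq.both} are equal by~\eqref{eq.nocarry}.
If $a=b-1$, then $y<x$, so~\eqref{eq.carry} and the induction hypothesis give
$\chi_{g(q)\cdot a}(y)=\chi_{g(q\cdot 0)}(y)=\chi_{q\cdot 0}(y+1)$.
\end{proof}

\section{Structural characterisation of periodicity}\label{s.char}

\begin{theorem}\label{t.char}
A minimal DFA $\Ac$ accepts a u.p.\ set if and only if the following two
conditions hold.
\begin{enumerate}
\item[\textup{(P1)}] The function $q\mapsto q\cdot 0$ is a permutation of $K$.
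\item[\textup{(P2)}] The function $g\colon K\to K$ defined by
  $g(q)\cdot 0=q\cdot 1$ satisfies \eqref{eq.nocarry} and~\eqref{eq.carry},
  with equality in place of $\approx$, for every $q\in K$.
\end{enumerate}
\end{theorem}

\begin{example}
In base $2$, Condition (P2) reduces to $g(q)\cdot 1=g(q\cdot 0)$.
The minimal DFA of $\{3,6,9,\ldots\}$ is given below.
Its only final state is $r_0$, and all its states are in the core.
\[
\begin{array}{c|cccc}
  q         & i   & r_0 & r_1 & r_2\\ \hline
  q\cdot 0  & i   & r_0 & r_2 & r_1\\
  q\cdot 1  & r_1 & r_1 & r_0 & r_2\\ \hline
  g(q)      & r_2 & r_2 & r_0 & r_1
\end{array}
\]
Both conditions hold.
Note that $g$ need not be injective.
In the two-state Thue--Morse automaton, $0$ fixes the states while $1$ and $g$
exchange them.
There $g(q)\cdot 1=q\neq g(q\cdot 0)$, so (P2) fails.
\end{example}

Each direction of Theorem~\ref{t.char} rests on one proposition, in which $\Ac$
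need not be minimal.

\subsection{Backward direction of Theorem~\ref{t.char}}

\begin{proposition}\label{p.backward}
If there is a shift $g\colon K\to K$, then $\Ac$ accepts a u.p.\ set.
\end{proposition}

\begin{proof}
As $K$ is finite, $g^{m+p}=g^m$ for some $m\geq 0$ and $p\geq 1$.
For $q\in K$ we have $\chi_q(x)=\chi_{g^x(q)}(0)$, and hence
$\chi_q(x+p)=\chi_q(x)$ for all $x\geq m$.
Every integer $z\geq b^nm$ can be written $z=\val{u}+b^nx$ with $|u|=n$ and
$x\geq m$.
Since $i\cdot u\in K$, Equation~\eqref{eq.read} yields
\[
  \chi_i(z+b^np)=\chi_{i\cdot u}(x+p)=\chi_{i\cdot u}(x)=\chi_i(z). \qedhere
\]
\end{proof}

If (P1) and (P2) hold, then $g$ is a shift by Lemma~\ref{l.carry}, so $\Ac$
accepts a u.p.\ set.

\subsection{Forward direction of Theorem~\ref{t.char}}

\begin{proposition}\label{p.forward}
Assume that $\Ac$ accepts a u.p.\ set.
There is an integer $\psi\geq 1$ such that, for every positive multiple $e$ of
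$\psi$, we have $q\cdot 0^e\approx q$ for all $q\in K$, and
$q\mapsto q\cdot 10^{e-1}$ is a shift.
\end{proposition}

\begin{proof}
Let $\chi_i$ have period $p$ from index $m$ on.
The sequence $(b^k\bmod p)_{k\geq 0}$ is ultimately periodic.
Let $\psi$ be a period of it, and $e$ a positive multiple of $\psi$.
Given $q\in K$, write $q=i\cdot u$, with $k=|u|$ so large that $b^k\geq m$ and
$b^{k+e}\equiv b^k\pmod p$.
For $c\in\{0,1\}$ and $x\in\N$, consider the integers
\[
  \val{u}+b^k(c+b^ex)\qquad\text{and}\qquad \val{u}+b^k(c+x).
\]
If $x=0$, they are equal.
If $x\geq 1$, they are at least $m$ and congruent modulo $p$.
In both cases $\chi_i$ takes the same value on them, which by~\eqref{eq.read}
means that
\[
  \chi_{q\cdot c\,0^{e-1}}(x)=\chi_q(x+c).
\]
The cases $c=0$ and $c=1$ are the two assertions.
\end{proof}

Let $\Ac$ be minimal and accept a u.p.\ set, and take $e=\psi$.
The word $0^e$ acts on $K$ as the identity, which gives (P1).
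It also gives $(q\cdot 10^{e-1})\cdot 0=q\cdot 1$ for $q\in K$, so the function
$g$ of (P2) is the shift $q\mapsto q\cdot 10^{e-1}$.
Lemma~\ref{l.carry} then gives (P2), and Theorem~\ref{t.char} is proved.

\section{Deciding periodicity}\label{s.algo}

\subsection{The minimal case}\label{s.algo-min}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Compute $K$ by Lemma~\ref{l.core}.
In one pass over $K$, check (P1) and tabulate the inverse of
$q\mapsto q\cdot 0$.
Apply this inverse to each $q\cdot 1$ to tabulate $g$.
Condition (P2) now consists of $b$ equalities for each state of $K$, and each
of them is tested in constant time.
The total time is $O(bn)$, and the answer is correct by Theorem~\ref{t.char}.
\end{proof}

\subsection{The general case}

Without minimality, we have to test \eqref{eq.nocarry} and~\eqref{eq.carry}
without knowing $\approx$.
But a shift determines $\approx$ on $K$ by itself, and an automaton over a
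single letter can be minimised in linear time.

\begin{theorem*}[Paige, Tarjan and Bonic~\cite{PTB85}]
Given a finite set $X$, a function $g\colon X\to X$ and a partition of $X$, one
can compute in time $O(|X|)$ the coarsest refinement of this partition such
that $g$ maps each block into a block.
\end{theorem*}

\begin{proof}[Proof of Theorem~\ref{t.general}]
Compute $K$, then proceed in three steps.

\smallskip\noindent
\emph{Step 1 (Candidate shift).}
For $q\in K$, put $h(q)=q\cdot 0^{e-1}$, where $e$ is a positive multiple of
$n!$.
The state $q\cdot 0^{n-1}$ lies on a simple circuit labelled by zeros, whose
length divides $n!$.
Hence $h(q)$ lies on this circuit and does not depend on $e$.
If $q$ itself is on the circuit, $h(q)$ is its predecessor there.
Otherwise, $h(q)$ is the predecessor of $h(q\cdot 0)$ on the circuit.
So $h$ is tabulated in time $O(n)$, by finding the circuits of
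$q\mapsto q\cdot 0$ and following the $0$-transitions backwards from them.
Put $g(q)=h(q\cdot 1)=q\cdot 10^{e-1}$.

\smallskip\noindent
\emph{Step 2 (Candidate equivalence).}
Apply the theorem above to $K$, $g$ and the partition of $K$ into final and
non-final states.
In time $O(n)$, this yields the classes of the relation
\[
  q\sim r\quad\text{if and only if}\quad
  \forall x\in\N\quad g^x(q)\in F\iff g^x(r)\in F .
\]

\smallskip\noindent
\emph{Step 3 (Tests).}
Answer yes exactly when both of the following hold on $K$:
\begin{enumerate}
\item[(a)] $q\sim r$ implies $q\cdot a\sim r\cdot a$ for every digit $a$;
\item[(b)] \eqref{eq.nocarry} and~\eqref{eq.carry} hold with $\sim$ in place of
  $\approx$.
\end{enumerate}
For (a), it suffices to compare each state with a fixed representative of its
class.
Both tests thus take time $O(bn)$.

\smallskip
Suppose that $\Ac$ accepts a u.p.\ set.
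Proposition~\ref{p.forward}, with $e=n!\,\psi$, shows that $g$ is a shift.
Hence $\chi_q(x)=1\iff g^x(q)\in F$, and $\sim$ coincides with $\approx$ on $K$.
So (a) holds, and (b) holds by Lemma~\ref{l.carry}.

Conversely, suppose that (a) and (b) hold.
If $q\sim r$, then by (a) we have $q\cdot u\sim r\cdot u$ for every word $u$, so
these two states are both final or both non-final.
Thus $q\sim r$ implies $q\approx r$.
By (b) and Lemma~\ref{l.carry}, $g$ is a shift, and
Proposition~\ref{p.backward} concludes.
\end{proof}

\begin{remark}
Theorem~\ref{t.general} also covers the convention in which a DFA is run only on
representations without trailing zeros.
Add to each state one bit, recording whether the state reached just after the
last nonzero digit (the initial state, if there is no such digit) was final.
Using this bit for acceptance gives a DFA with at most $2n$ states that accepts
the same set by value.
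\end{remark}

\section{Conclusion and future work}

An LSDF automaton accepts an ultimately periodic set exactly when its core
admits a shift, and the carry rule lets one test this in time $O(bn)$, with or
without minimality.
The proofs only compare values of the sequences $\chi_q$, so they apply
unchanged to automatic sequences given by automata with output.

We do not know whether a linear bound also holds when the most significant digit
is read first.
It would also be worth examining whether one shift per coordinate can simplify
the known procedures in higher dimension.

\begin{thebibliography}{BMMR17}

\bibitem[ARS09]{ARS09}
J.-P. Allouche, N. Rampersad and J. Shallit.
Periodicity, repetitions, and orbits of an automatic sequence.
\emph{Theoret. Comput. Sci.} 410:2795--2803, 2009.

\bibitem[AS03]{AS03}
J.-P. Allouche and J. Shallit.
\emph{Automatic Sequences: Theory, Applications, Generalizations}.
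Cambridge University Press, 2003.

\bibitem[BMMR17]{BMMR17}
B. Boigelot, I. Mainz, V. Marsault and M. Rigo.
An efficient algorithm to decide periodicity of $b$-recognisable sets using
MSDF convention.
In \emph{ICALP 2017}, LIPIcs 80, 118:1--118:14, 2017.

\bibitem[CS26]{CS26}
F.~L. Chiera and T. Safer.
Cobham's theorem for expanding similarities.
arXiv:2612.36991, 2026.

\bibitem[Cob69]{Cob69}
A. Cobham.
On the base-dependence of sets of numbers recognizable by finite automata.
\emph{Math. Systems Theory} 3:186--192, 1969.

\bibitem[Hon86]{Hon86}
J. Honkala.
A decision method for the recognizability of sets defined by number systems.
\emph{RAIRO Inform. Th\'eor. Appl.} 20:395--403, 1986.

\bibitem[KPRS23]{KPRS23}
S. Kreczman, L. Prigioniero, E. Rowland and M. Stipulanti.
Magic numbers in periodic sequences.
arXiv:2304.03268, 2023.

\bibitem[Ler05]{Ler05}
J. Leroux.
A polynomial time Presburger criterion and synthesis for number decision
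diagrams.
In \emph{LICS 2005}, 147--156, 2005.

\bibitem[Mar19]{Mar19}
V. Marsault.
An efficient algorithm to decide periodicity of $b$-recognisable sets using
LSDF convention.
\emph{Log. Methods Comput. Sci.} 15(3):8:1--8:30, 2019.
arXiv:1708.06228.

\bibitem[MS13]{MS13}
V. Marsault and J. Sakarovitch.
Ultimate periodicity of $b$-recognisable sets: a quasilinear procedure.
In \emph{DLT 2013}, LNCS 7907, 362--373, 2013.
arXiv:1301.2691.

\bibitem[Muc03]{Muc03}
An.~A. Muchnik.
The definable criterion for definability in Presburger arithmetic and its
applications.
\emph{Theoret. Comput. Sci.} 290:1433--1444, 2003.

\bibitem[Nek05]{Nek05}
V. Nekrashevych.
\emph{Self-Similar Groups}.
Mathematical Surveys and Monographs 117, American Mathematical Society, 2005.

\bibitem[PTB85]{PTB85}
R. Paige, R.~E. Tarjan and R. Bonic.
A linear time solution to the single function coarsest partition problem.
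\emph{Theoret. Comput. Sci.} 40:67--84, 1985.

\end{thebibliography}

\end{document}
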